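\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\DDer}{\operatorname{\mathbb{D}er}}
\newcommand{\Dtwo}{\operatorname{D}^2}
\newcommand{\lr}[1]{\{\mkern-6mu\{#1\}\mkern-6mu\}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\nf}{\mathfrak{n}}
\newcommand{\pf}{\mathfrak{p}}
\newcommand{\sfr}{\mathfrak{s}}
\newcommand{\hA}{\widehat{A}}
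\newcommand{\ii}{\mathrm{i}}
\allowdisplaybreaks

\begin{document}

\title[Braid continuants in NC quasi-Poisson geometry]{Braid continuants and wild character varieties in noncommutative quasi-Poisson geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fairon and Fern\'andez showed that Euler continuants are noncommutative moment maps for a double quasi-Poisson bracket on a quiver with two vertices. We extend their theorem to every positive braid, on any number of strands. The bracket is given by one closed formula, it is non-degenerate, and it is compatible with an explicit quasi-bisymplectic form. This proves two conjectures of Fairon and Fern\'andez, one on the quasi-bisymplectic form of Euler continuants and one on the Boalch algebras of all coloured quivers. We then construct the same structure for wild Riemann surfaces of any genus with arbitrary, possibly ramified, irregular classes. Consequently, the Poisson structure of every wild character variety with structure group $\GL_n(\CC)$ is induced by a double quasi-Poisson bracket.
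\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Continuants}
The Euler continuants in non-commuting variables are defined by
\begin{equation}\label{eq:euler}
(\emptyset)=1,\qquad (x_1)=x_1,\qquad (x_1,\dots,x_k)=(x_1,\dots,x_{k-1})x_k+(x_1,\dots,x_{k-2}).
\end{equation}
They are the entries of products of elementary matrices that are alternately upper and lower triangular. For instance,
\[
\begin{pmatrix}1&x_1\\0&1\end{pmatrix}\begin{pmatrix}1&0\\x_2&1\end{pmatrix}\begin{pmatrix}1&x_3\\0&1\end{pmatrix}
=\begin{pmatrix}(x_1,x_2)&(x_1,x_2,x_3)\\(x_2)&(x_2,x_3)\end{pmatrix}.
\]
Each factor records one crossing of a positive braid on two strands. An arbitrary positive braid word $\beta$ gives in the same way a product $M_\beta$ of elementary matrices, whose entries we call \emph{braid continuants}. They lie in the path algebra of a quiver $Q_\beta$ with one vertex for each strand and one arrow for each crossing. Such matrices are familiar from Legendrian contact homology; see for example \cite{CS}.

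\subsection{Continuants as moment maps}
Boalch \cite{B18} recognised Euler continuants as group valued moment maps, in the sense of \cite{AMM,AKM}, for a family of wild character varieties. Fairon and Fern\'andez lifted this to Van den Bergh's noncommutative geometry \cite{VdB1,VdB2}. Let $\Bc(\Gamma_n)$ be the path algebra on arrows $a_i\colon1\to2$ and $b_i\colon 2\to1$, $1\le i\le n$, localised at $(a_1,b_1,\dots,a_n,b_n)$ and $(b_n,a_n,\dots,b_1,a_1)$. Their main result \cite[Theorem 3.4]{FF1} is an explicit double quasi-Poisson bracket on $\Bc(\Gamma_n)$ with moment map
\[
\Phi=(a_1,\dots,b_n)+(b_n,\dots,a_1)^{-1}.
\]

They also formulated two conjectures. The first \cite[Conjecture 5.15]{FF1} says that this bracket is non-degenerate and compatible with a specific quasi-bisymplectic form $\omega_n$, modelled on a formula of Paluba \cite{Pa}. It is known for $n=1$ \cite{VdB2,BCS}, and its consequence for complex representation spaces is proved in \cite{FF1}. The second \cite{FF2} says that the Boalch algebra of every coloured quiver is a Hamiltonian double quasi-Poisson algebra, and that this accounts for the Poisson structure of Boalch's multiplicative quiver varieties \cite{B15}. In \cite{FF2} the existence of the bracket is reduced to complete multipartite graphs and is proved for the interval and the triangle. To our knowledge, both conjectures have remained open. They are part of a programme, set out in \cite{FF1,FF2}, to explain the Poisson geometry of wild character varieties \cite{B14,BY} by noncommutative structures. For tame character varieties this was done by Massuyeau and Turaev \cite{MT}; see also \cite{Go} for recent work on Goldman brackets and double brackets.

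\subsection{Main results}
Let $\kk$ be a field of characteristic zero. Let $\Bc(\beta)$ be the localisation of $\kk Q_\beta$ over which $M_\beta$ has a Gauss decomposition, and let $\Phi$ be the middle factor of that decomposition.

Our first result, Theorem \ref{thm:main}, gives a closed formula for a double quasi-Poisson bracket on $\kk Q_\beta$, for every positive braid word $\beta$. On $\Bc(\beta)$ this bracket is non-degenerate, it has moment map $\Phi$, and it is compatible with the quasi-bisymplectic form
\[
\omega=-\tfrac12\tr\big(\Phi^{-1}\Dtwo\Phi\big),
\]
where $\Dtwo$ is the second order operator used in \cite{FF1}. The braid with two strands and $2n$ crossings gives back the theorem of \cite{FF1} and proves the first conjecture (Corollary \ref{cor:euler}). Other braids, together with fusion, prove the second conjecture for all coloured quivers (Corollary \ref{cor:coloured}).

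Our second result, Theorem \ref{thm:surface}, concerns oriented surfaces of any genus with a positive braid on each boundary circle. The same structure exists when the braids satisfy a combinatorial boundedness condition. If at least one boundary circle is tame, this condition is also necessary for the non-degeneracy of our $2$-form. We prove that the braid of every irregular class is bounded. This covers all wild character varieties with constant structure group $\GL_n(\CC)$, with no restriction on the genus, the number of poles, their orders or their ramification (Corollary \ref{cor:wild}).

If a braid is not pure, the moment map permutes the vertices, as in the twisted quasi-Hamiltonian geometry of \cite{BY}. A Morita equivalent algebra is then Hamiltonian in Van den Bergh's original sense (Lemma \ref{lem:untwist}).

The method has commutative antecedents. The $2$-forms are those of \cite{AMM,B14,BY}, written in the bar notation of \cite{GHJW}. Our closed formula is an analogue of the Elek--Lu formula for Bott--Samelson cells \cite{EL}, in which a vector field is also pushed along the word. Ng \cite{Ng} has constructed Poisson brackets on commutative Legendrian contact algebras of positive braid closures. Li-Bland and \v{S}evera \cite{LS} have developed the quasi-Poisson geometry of surfaces with coloured boundary. None of these brackets is used in our proofs. We find the Hamiltonian double derivations of the generators directly and deduce all the axioms from their existence.

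\medskip
\noindent\textbf{Layout of the article.} Section \ref{sec:nc} recalls the definitions and proves the criterion on which the rest depends. Section \ref{sec:braids} states Theorem \ref{thm:main} and derives the two conjectures from it. The theorem is proved in Section \ref{sec:proof}. Surfaces are treated in Section \ref{sec:wild}.

\section{Noncommutative quasi-Poisson geometry}\label{sec:nc}

\subsection{Hamiltonian double quasi-Poisson and quasi-bisymplectic algebras}
Let $I$ be a finite set, let $B=\bigoplus_{s\in I}\kk e_s$, and let $A$ be a finitely generated $B$-algebra. An arrow $t\to s$ lies in $e_sAe_t$. The \emph{entries} of an element $y$ are the $e_sye_t$, and its \emph{diagonal part} is $y^\circ=\sum_se_sye_s$. If $\epsilon,\epsilon'\in B$ are idempotents, we call $g\in\epsilon A\epsilon'$ \emph{invertible} when there is $g^{-1}\in\epsilon'A\epsilon$ with $gg^{-1}=\epsilon$ and $g^{-1}g=\epsilon'$.

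We give $A\otimes A=A\otimes_\kk A$ its outer bimodule structure. The $B$-derivations $\Theta\colon A\to A\otimes A$, written $\Theta(a)=\Theta(a)'\otimes\Theta(a)''$, form a bimodule $\DDer_BA$ with $(p\Theta r)(a)=\Theta(a)'r\otimes p\Theta(a)''$. It contains the gauge element $E(a)=\sum_s(ae_s\otimes e_s-e_s\otimes e_sa)$. Let $\Omega=T_A\Omega^1_BA$ be the algebra of relative differential forms, and let $\tr$ be the projection modulo graded commutators. The contraction of a $2$-form by $\Theta$ is
\[
\iota_\Theta\tr(p\,dq\,dr)=\Theta(q)''\,dr\,p\,\Theta(q)'-\Theta(r)''\,p\,dq\,\Theta(r)'\in\Omega^1_BA.
\]

A \emph{double bracket} is a bilinear map $\lr{-,-}\colon A\times A\to A\otimes A$ such that $\lr{a,-}\in\DDer_BA$ and $\lr{a,b}=-\lr{b,a}''\otimes\lr{b,a}'$. Put $\lr{a,b\otimes c}_L=\lr{a,b}\otimes c$ and $\tau(a\otimes b\otimes c)=c\otimes a\otimes b$. The associated triple bracket is
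\[
\lr{a,b,c}=\lr{a,\lr{b,c}}_L+\tau\lr{b,\lr{c,a}}_L+\tau^2\lr{c,\lr{a,b}}_L.
\]

Let $\sigma$ be a permutation of $I$. An invertible $\Phi\in A$ is \emph{$\sigma$-twisted} if $\Phi e_s=e_{\sigma(s)}\Phi$ for all $s$. We then write $\Phi_s=\Phi e_s$, $\lambda=\Phi^{-1}d\Phi$ and $\bar\lambda=d\Phi\,\Phi^{-1}$. Both $1$-forms are diagonal.

\begin{defn}\label{def:triple}
A \emph{compatible triple} on $A$ consists of a double bracket, a $2$-form $\omega\in\tr\Omega^2$ and a $\sigma$-twisted element $\Phi$, such that $\Omega^1_BA$ is a projective bimodule and the following hold for all $a,b,c\in A$ and $s\in I$.
\begin{enumerate}
\item[(P1)] The triple bracket $\lr{a,b,c}$ equals
\begin{align*}
\tfrac14\sum_{t\in I}\big(&ce_ta\otimes e_tb\otimes e_t-ce_ta\otimes e_t\otimes be_t-ce_t\otimes ae_tb\otimes e_t+ce_t\otimes ae_t\otimes be_t\\
&-e_ta\otimes e_tb\otimes e_tc+e_ta\otimes e_t\otimes be_tc+e_t\otimes ae_tb\otimes e_tc-e_t\otimes ae_t\otimes be_tc\big).
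\end{align*}
\item[(P2)] $\lr{\Phi_s,a}=\frac12\big(ae_s\otimes\Phi_s-e_s\otimes\Phi_sa+a\Phi_s\otimes e_{\sigma(s)}-\Phi_s\otimes e_{\sigma(s)}a\big)$.
\item[(P3)] The bimodule $\DDer_BA$ is generated by $E$ and the elements $\lr{y,-}$, $y\in A$.
\item[(B1)] $d\omega=\frac16\tr\lambda^3$.
\item[(B2)] $\iota_E\omega=\frac12(\lambda+\bar\lambda)$.
\item[(B3)] The bimodule $\Omega^1_BA$ is generated by $d\Phi$ and the $\iota_\Theta\omega$, $\Theta\in\DDer_BA$.
\item[(C)] $\iota_{\lr{a,-}}\omega=da-\frac14[a,\lambda-\bar\lambda]$.
\end{enumerate}
\end{defn}

For $\sigma=\mathrm{id}$ these are Van den Bergh's notions \cite{VdB1,VdB2}; see also \cite[\S5.1]{BCS}. Conditions (P1) and (P2) define a \emph{Hamiltonian double quasi-Poisson algebra}, and (P3) is its \emph{non-degeneracy}. Conditions (B1)--(B3) define a \emph{quasi-bisymplectic algebra}, and (C) is the \emph{compatibility} of the two structures.

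\subsection{Vector fields and Hamiltonians}
It is convenient to fill the gaps of a tensor with free variables. Put
\[
\hA=A*_\kk\kk\langle\eta_1,\eta_2,\eta_3\rangle,\qquad \widehat\Omega=\Omega*_\kk\kk\langle\eta_1,\eta_2,\eta_3\rangle,\qquad d\eta_i=0.
\]
For $n\le3$, the map $y_1\otimes\dots\otimes y_n\mapsto\tr(\eta_1y_1\cdots\eta_ny_n)$ is injective on $\Omega^{\otimes n}$. A \emph{vector field} is a derivation $X$ of $\hA$ that kills $B$ and the $\eta_i$. It defines a derivation $i_X$ of $\widehat\Omega$ of degree $-1$ by $i_X(da)=X(a)$. The usual Cartan identities hold, as one checks on generators, and they descend to traces. We write $\alpha(X)=i_X\alpha$, $\alpha(X,Y)=i_Yi_X\alpha$, and so on.

For $\Theta\in\DDer_BA$ and $\eta\in\hA$, let $\Theta^\eta$ be the vector field with $\Theta^\eta(a)=\Theta(a)'\eta\,\Theta(a)''$ for $a\in A$. Then $i_{\Theta^\eta}\omega=\tr(\eta\,\iota_\Theta\omega)$. Every vector field that maps $A$ into $A\eta_1A$ equals $\Theta^{\eta_1}$ for a unique $\Theta$. For invertible $g\in\epsilon A\epsilon'$ and $\xi,\xi'\in\hA$, put
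\[
\langle g;\xi,\xi'\rangle=\tfrac12\tr(\xi\,dg\,g^{-1}+\xi'g^{-1}dg),\qquad\text{so that}\quad\langle g^{-1};\xi',\xi\rangle=-\langle g;\xi,\xi'\rangle.
\]
Since $E^\eta(a)=[a,\eta^\circ]$, condition (B2) is equivalent to
\begin{equation}\label{eq:B2}
i_X\omega=-\langle\Phi;\zeta,\zeta\rangle\quad\text{whenever $\zeta\in\hA$ is diagonal and $X=[\zeta,-]$ on $A$.}
\end{equation}

\begin{defn}
Fix $\omega$ and $\Phi$. A \emph{Hamiltonian} of $a\in A$ is an element $H_a\in\DDer_BA$ such that $X=H_a^\eta$ and $\rho=[\eta,a]^\circ$ satisfy
\begin{align}
i_X\omega&=\tr(\eta\,da)-\langle\Phi;-\tfrac12\rho,\tfrac12\rho\rangle,\tag{H1}\\
X(\Phi)&=-\tfrac12(\rho\Phi+\Phi\rho)\tag{H2}
\end{align}
for $\eta=\eta_1$, and hence, by substitution, for all $\eta\in\hA$.
\end{defn}

The last term of (H1) is $\frac14\tr(\rho(\lambda-\bar\lambda))=\frac14\tr(\eta[a,\lambda-\bar\lambda])$. So for $H_a=\lr{a,-}$, condition (H1) is exactly (C). Similarly, (H2) is (P2). Indeed, take $\eta=\eta_1$. By antisymmetry of the bracket, (H2) says that for every $s$
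\[
\tr\big(\eta_1H^{\eta_2}_{\Phi_s}(a)\big)=\tfrac12\tr\big(\rho(\Phi_s\eta_2+\eta_2\Phi_s)\big)=\tfrac12\tr\big(\eta_1[a,\Phi_s\eta_2e_{\sigma(s)}+e_s\eta_2\Phi_s]\big).
\]

The next proposition is a version of \cite[Theorem 10.3]{AKM} and \cite[Theorem 7.1]{VdB2}. We give a proof because we allow twists and do not assume smoothness.

\begin{prop}\label{prop:criterion}
Let $\Phi$ be $\sigma$-twisted and let $\omega$ satisfy \textup{(B1)} and \textup{(B2)}.
\begin{enumerate}
\item[(i)] The elements that have a Hamiltonian form a $B$-subalgebra. If it contains an element $g$ that is invertible in $A$, then it contains $g^{-1}$.
\item[(ii)] If every $a\in A$ has a Hamiltonian $H_a$, then $H_a$ is unique, and $\lr{a,b}=H_a(b)$ completes $\omega$ and $\Phi$ to a compatible triple.
\end{enumerate}
\end{prop}

\begin{proof}
The conditions are linear in $(a,H_a)$, and $H_{e_s}=0$ is a Hamiltonian of $e_s$. Substitution in (H1) and (H2) shows that we may take $H_{ab}^\eta=H_a^{b\eta}+H_b^{\eta a}$ and $H_{g^{-1}}^\eta=-H_g^{g^{-1}\eta g^{-1}}$. This proves (i).

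For (ii), take $a_1,a_2,a_3\in A$ with any Hamiltonians. Put
\[
f_i=\tr(\eta_ia_i),\quad X_i=H_{a_i}^{\eta_i},\quad\rho_i=[\eta_i,a_i]^\circ,\quad\nu_i=\tr(\rho_i(\lambda-\bar\lambda)),
\]
so that $i_{X_i}\omega=df_i-\frac14\nu_i$. Let $K(y)=\Phi y\Phi^{-1}$ and $D=K-K^{-1}$. By (H2),
\[
\lambda_i:=\lambda(X_i)=-\tfrac12(1+K^{-1})\rho_i,\qquad\bar\lambda_i:=\bar\lambda(X_i)=-\tfrac12(1+K)\rho_i.
\]
In particular $\nu_i(X_j)=\frac12\tr(\rho_iD\rho_j)$, which is antisymmetric in $i,j$.

\textbf{Step 1: antisymmetry.} We have $\omega(X_1,X_2)=X_2f_1-\frac14\nu_1(X_2)$, so $X_1f_2=-X_2f_1$. This means that $H_a(b)=-H_b(a)''\otimes H_b(a)'$ for any choice of Hamiltonians. Hence $H_a$ is unique and $\lr{-,-}$ is a double bracket. As noted above, (C) and (P2) follow, and (C) implies (B3).

\textbf{Step 2: the quasi-Poisson property.} In this step, sums run over the cyclic permutations of $1,2,3$. Cartan's formulas give
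\[
d\omega(X_1,X_2,X_3)=-\sum X_1\big(\omega(X_2,X_3)\big)-\sum d(i_{X_3}\omega)(X_1,X_2).
\]
Since $\omega(X_2,X_3)=-X_2f_3-\frac14\nu_2(X_3)$ and $d(i_{X_3}\omega)=-\frac14d\nu_3$, we obtain
\begin{equation}\label{eq:cartan}
d\omega(X_1,X_2,X_3)=\sum X_1X_2f_3+\tfrac14\sum\Big(X_1\big(\nu_2(X_3)\big)+d\nu_3(X_1,X_2)\Big).
\end{equation}
Let $c(x,y,z)=\tr(x[y,z])$, which is alternating and $K$-invariant, and let $t_{ijk}=\tr(X_i(\rho_j)D\rho_k)$. Using $d\lambda=-\lambda^2$ and $d\bar\lambda=\bar\lambda^2$, we find
\begin{align*}
X_1\big(\nu_2(X_3)\big)&=\tfrac12(t_{123}-t_{132})+\tfrac12c(\rho_2,\bar\lambda_1,K\rho_3)+\tfrac12c(\rho_2,\lambda_1,K^{-1}\rho_3),\\
d\nu_3(X_1,X_2)&=\tfrac12(t_{132}-t_{231})-c(\lambda_1,\lambda_2,\rho_3)-c(\bar\lambda_1,\bar\lambda_2,\rho_3).
\end{align*}
The terms $t_{ijk}$ cancel in \eqref{eq:cartan}. Put $c_0=c(\rho_1,\rho_2,\rho_3)$ and $c_1=\sum c((K+K^{-1})\rho_1,\rho_2,\rho_3)$. The remaining terms of the first line have cyclic sum $\frac12c_1$, and those of the second line have cyclic sum $-\frac32c_0-\frac34c_1$. By (B1), the left side of \eqref{eq:cartan} is $\frac12c(\lambda_1,\lambda_2,\lambda_3)=-\frac18c_0-\frac1{16}c_1$. Therefore
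\[
\sum X_1X_2f_3=\tfrac14\tr(\rho_1[\rho_2,\rho_3]).
\]
Keep the monomials in which the variables have the cyclic order $\eta_1,\eta_2,\eta_3$, and write their sum as $\tr(\eta_3y'\eta_1y''\eta_2y''')$. On the left, $y'\otimes y''\otimes y'''=\lr{a_1,a_2,a_3}$. On the right we are left with
\[
\tfrac14\sum_{t\in I}\tr\big(e_t[\eta_1,a_1]e_t[\eta_2,a_2]e_t[\eta_3,a_3]\big),
\]
whose expansion gives the eight terms of (P1).

\textbf{Step 3: smoothness.} There are finitely many $q_j\in A$ and $\alpha_j\in\Omega^1_BA$ such that $\iota_\Theta\omega=\sum_j\Theta(q_j)''\alpha_j\Theta(q_j)'$ for all $\Theta$. By (C) and antisymmetry,
\[
da=-\sum_jH_{q_j}(a)'\alpha_jH_{q_j}(a)''+\tfrac14E(a)'(\lambda-\bar\lambda)E(a)''.
\]
So the identity of $\Omega^1_BA$ factors through a free bimodule of finite rank.

\textbf{Step 4: non-degeneracy.} Let $\Theta\in\DDer_BA$, and put $Y=\Theta^{\eta_2}$ and $\zeta=(\lambda-\bar\lambda)(Y)$. Write $\iota_\Theta\omega=\sum_jp_j\,dy_j\,r_j$ and $\zeta=\sum_ku_k\eta_2v_k$. By (H1) and antisymmetry,
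\[
Yf_1=-\omega(Y,X_1)+\tfrac14\tr(\rho_1\zeta)=\tr\Big(\eta_1\Big(\sum_jH_{y_j}^{r_j\eta_2p_j}(a_1)+\tfrac14E^\zeta(a_1)\Big)\Big).
\]
Hence $\Theta=\sum_jp_jH_{y_j}r_j+\frac14\sum_kv_kEu_k$, which proves (P3).
\end{proof}

\begin{rem}\label{rem:rep}
For $\eta=1$ we have $\rho=0$, so $X=H_a^1$ satisfies $i_X\omega=d\tr a$ and $X(\Phi)=0$. On a representation space, these equations define the Hamiltonian vector field of the invariant function $\tr a$ in the sense of \cite{AMM}. Traces generate the invariant functions. So to identify the Poisson structure induced by a compatible triple, it is enough to identify $\omega$ and $\Phi$ on representation spaces.
\end{rem}

\subsection{Forms attached to products}
Let $g=g_1\cdots g_r$ be a product of composable invertible elements. Put $\vartheta_k=g_1\cdots g_{k-1}\,dg_k\,(g_1\cdots g_k)^{-1}$ and
\[
(g_1|\cdots|g_r)=\tfrac12\sum_{k<l}\tr(\vartheta_k\vartheta_l),\qquad\chi(g)=\tfrac16\tr(g^{-1}dg)^3.
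\]
Thus $(g|h)=\frac12\tr(g^{-1}dg\,dh\,h^{-1})=-(h^{-1}|g^{-1})$, $(g|g^{-1})=0$ and $\chi(g^{-1})=-\chi(g)$. The following identities are standard for matrix groups.

\begin{lem}\label{lem:product}
With this notation:
\begin{enumerate}
\item[(i)] $(\cdots|g_k|g_{k+1}|\cdots)=(\cdots|g_kg_{k+1}|\cdots)+(g_k|g_{k+1})$;
\item[(ii)] $d(g_1|\cdots|g_r)=\sum_k\chi(g_k)-\chi(g)$;
\item[(iii)] if $X(g_k)=\xi_{k-1}g_k-g_k\xi_k$ for all $k$, then $X(g)=\xi_0g-g\xi_r$ and
\[
i_X(g_1|\cdots|g_r)=\langle g;\xi_0,\xi_r\rangle-\sum_k\langle g_k;\xi_{k-1},\xi_k\rangle.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Merging $g_k$ and $g_{k+1}$ replaces $\vartheta_k,\vartheta_{k+1}$ by their sum. This gives (i), and reduces (ii) and (iii) to $r=2$. Put $\alpha=g_1^{-1}dg_1$ and $\alpha'=dg_2\,g_2^{-1}$. Then $6\chi(g)=\tr(\alpha+\alpha')^3$ and $d\tr(\alpha\alpha')=-\tr(\alpha^2\alpha'+\alpha\alpha'^2)$, whence (ii). In (iii) we have $\alpha(X)=g_1^{-1}\xi_0g_1-\xi_1$ and $\alpha'(X)=\xi_1-g_2\xi_2g_2^{-1}$. Both sides then equal
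\[
\tfrac12\tr\big(\xi_0g_1\alpha'g_1^{-1}-\xi_1(\alpha+\alpha')+\xi_2g_2^{-1}\alpha g_2\big).\qedhere
\]
\end{proof}

Given a total order on $I$, or on a subset of $I$, let $\nf,\pf,\bar\nf,\bar\pf$ be the spaces of elements whose entries are supported on the pairs $(s,t)$ with $s<t$, $s\le t$, $s>t$, $s\ge t$ respectively. For an order $<_k$ we write $\nf_k$, $\pf_k$, and so on. Since $\tr(\pf\nf)=0$, we have
\begin{equation}\label{eq:vanish}
\chi(S)=0,\qquad(S|y)=(y|S)=0,\qquad\langle S;\xi,\xi'\rangle=0
\end{equation}
whenever $S\in1+\nf$ and $y^{\pm1},\xi,\xi'\in\pf$. The same holds for $\bar\nf$ and $\bar\pf$.

We record the classical quasi-Hamiltonian $2$-forms in this notation. Fusion of moment maps $\mu_1,\mu_2$ adds $-(\mu_1|\mu_2)$ to the form, and the internally fused double has the form $-(a|b|a^{-1}|b^{-1})$ \cite{AMM}. A fission space \cite{B14,BY}, with its Stokes factors numbered from left to right, has moment map $(C^{-1}hS_1\cdots S_mC,h^{-1})$ and the form
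\begin{equation}\label{eq:fission}
-(C^{-1}|hS_1\cdots S_mC)-(h|S_1\cdots S_mC)-\sum_k(S_k|S_{k+1}\cdots S_mC).
\end{equation}
By Lemma \ref{lem:product}(i), this is $-(C^{-1}|h|S_1|\cdots|S_m|C)$.

\subsection{Fusion and untwisting}
The first lemma is known \cite{VdB1,VdB2,F,BCS}. Our criterion gives a short proof.

\begin{lem}\label{lem:fusion}
Let finitely many $B$-algebras $A_c$ carry compatible triples with $\sigma=\mathrm{id}$, forms $\omega_c$ and moment maps $\Phi_c$. For each $s\in I$, choose an ordering $c_1,\dots,c_n$ of the indices, which may depend on $s$. Then the free product of the $A_c$ over $B$ carries a compatible triple with
\[
\Phi_s=\Phi_{c_1,s}\cdots\Phi_{c_n,s},\qquad\omega=\sum_c\omega_c-\sum_s(\Phi_{c_1,s}|\cdots|\Phi_{c_n,s}).
\]
\end{lem}

\begin{proof}
Conditions (B1) and \eqref{eq:B2} follow from Lemma \ref{lem:product}. Let $a\in A_{c}$ and $\rho=[\eta_1,a]^\circ$. Define $X$ to be $H_a^{\eta_1}$ on $A_{c}$. On $A_{c'}$ with $c'\neq c$, let $X=[\sum_s\pm\frac12\rho e_s,-]$, where the sign is negative exactly when $c'$ precedes $c$ at $s$. Lemma \ref{lem:product}(iii) applies to the product $\Phi_s$, with $\xi_k=-\frac12\rho e_s$ to the left of $\Phi_{c,s}$ and $\xi_k=\frac12\rho e_s$ to its right. This gives (H2). In $i_X\omega$, the terms attached to the individual factors cancel against those that (H1) and \eqref{eq:B2} give for the algebras $A_{c'}$ and $A_c$. What remains is (H1). Now apply Proposition \ref{prop:criterion}.
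\end{proof}

\begin{lem}\label{lem:untwist}
Let $A$ carry a compatible triple. Choose one vertex $s$ in each orbit of $\sigma$, let $r_s$ be the length of that orbit, and let $e$ be the sum of the chosen $e_s$. Then $AeA=A$, and the bracket makes $eAe$ a Hamiltonian double quasi-Poisson algebra with untwisted moment map $\sum_s\Phi^{r_s}e_s$.
\end{lem}

\begin{proof}
Each $e_t$ is conjugate to a chosen $e_s$ by a power of $\Phi$, so $AeA=A$. By $B$-linearity the bracket restricts to $eAe$, and only the chosen vertices contribute to (P1) there. For $a\in eAe$ we have $\rho=e\rho e$, so $\rho\Phi^ke_s=0$ when $0<k<r_s$. Then (H2) and the Leibniz rule give $X(\Phi^{r_s}e_s)=-\frac12(\rho\Phi^{r_s}+\Phi^{r_s}\rho)e_s$, which is (P2) for $eAe$.
\end{proof}

\section{Braid continuants and Hamiltonian double quasi-Poisson algebras}\label{sec:braids}

\subsection{Braid continuants with idempotents}
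A \emph{positive braid word} with set of strands $I$ is a sequence $\beta=(<_0,\dots,<_m)$ of total orders on $I$ in which $<_k$ is obtained from $<_{k-1}$ by exchanging two adjacent elements $p_k<_{k-1}q_k$. Let $\sigma\colon(I,<_m)\to(I,<_0)$ be the order-preserving bijection. The word is \emph{pure} if $\sigma=\mathrm{id}$.

The quiver $Q_\beta$ has vertex set $I$ and arrows $x_k\colon q_k\to p_k$ for $1\le k\le m$. We put
\[
S_k=1+x_k,\qquad M_\beta=S_1\cdots S_m\in\kk Q_\beta.
\]

\begin{defn}
The algebra $\Bc(\beta)$ is obtained from $\kk Q_\beta$ by adjoining elements $\bar u\in1+\bar\nf_0$ and $u\in1+\nf_m$ and an invertible $\sigma$-twisted element $\Phi$, subject to the relation
\[
M_\beta=\bar u\,\Phi\,u.
\]
\end{defn}

Order the rows of $M_\beta$ by $<_0$ and its columns by $<_m$. Gaussian elimination shows that such a decomposition exists exactly when the successive pivots are invertible. It is then unique, and the pivots are the $\Phi_s$. Thus $\Bc(\beta)$ is obtained from $\kk Q_\beta$ by inverting $|I|$ elements in turn.

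Let $A$ be any such iterated localisation of a path algebra $\kk Q$. Consider the $B$-algebra map $\kk Q\to\Omega/\Omega^{\ge3}$ that sends each arrow $x$ to $x+dx$. It extends to $A$, because forms of positive degree are nilpotent in the target. We write the extension as $a\mapsto a+da+\Dtwo a$. Thus $\Dtwo$ kills arrows, and
\begin{equation}\label{eq:D2}
\Dtwo(ab)=(\Dtwo a)\,b+da\,db+a\Dtwo b.
\end{equation}
On a path algebra this is the operator $\Dtwo$ of \cite[\S5.6]{FF1}. For invertible $g$, put $\kappa(g)=\frac12\tr(g^{-1}\Dtwo g)$. By \eqref{eq:D2} and Lemma \ref{lem:product}(i),
\begin{equation}\label{eq:kappa}
\kappa(g_1\cdots g_r)=\sum_k\kappa(g_k)+(g_1|\cdots|g_r),\qquad\kappa(g^{-1})=-\kappa(g).
\end{equation}

\subsection{The result}
Using the outer bimodule structure, define operators on $\kk Q_\beta\otimes\kk Q_\beta$ by
\[
T_k(\nu)=\nu-e_{p_k}\nu e_{q_k}+\nu x_k-x_k\nu.
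\]
Define a double bracket on $\kk Q_\beta$ by $\lr{x_l,x_l}=0$ and, for $l<k$,
\begin{equation}\label{eq:bracket}
\begin{aligned}
\lr{x_l,x_k}={}&\tfrac12\big(e_{q_l}\otimes x_lx_k+x_kx_l\otimes e_{p_l}-x_l\otimes e_{p_l}x_k-x_ke_{q_l}\otimes x_l\big)\\
&+e_{p_k}\big(T_{k-1}\cdots T_{l+1}(e_{q_l}\otimes e_{p_l})\big)e_{q_k}.
\end{aligned}
\end{equation}
For $k=l+1$ the product of the operators is the identity. The remaining values are fixed by antisymmetry and the Leibniz rule.

\begin{thm}\label{thm:main}
Let $\beta$ be any positive braid word.
\begin{enumerate}
\item[(i)] The bracket \eqref{eq:bracket} on $\kk Q_\beta$ is double quasi-Poisson.
\item[(ii)] Its extension to $\Bc(\beta)$ forms a compatible triple with $\Phi$ and
\begin{equation}\label{eq:omega}
\omega=(\bar u|\Phi|u)-(S_1|\cdots|S_m)=-\tfrac12\tr\big(\Phi^{-1}\Dtwo\Phi\big).
\end{equation}
In particular, if $\beta$ is pure, then $\Bc(\beta)$ is a non-degenerate Hamiltonian double quasi-Poisson algebra and $\omega$ is the corresponding quasi-bisymplectic form.
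\item[(iii)] Up to isomorphism, $\Bc(\beta)$ and its compatible triple depend only on the positive braid represented by $\beta$.
\end{enumerate}
\end{thm}

The proof occupies Section \ref{sec:proof}. We first draw the consequences.

\subsection{Euler continuants}
Let $I=\{1,2\}$ with $2<_01$, and let $m=2n$. Write $x_{2i-1}=a_i$ and $x_{2i}=b_i$. Since $T_{l+1}(e_{q_l}\otimes e_{p_l})=0$, formula \eqref{eq:bracket} becomes, for $l<k$,
\[
\lr{x_l,x_k}=\begin{cases}-\frac12(x_l\otimes x_k+x_k\otimes x_l),&k-l\text{ even},\\[2pt]
\frac12(e_{q_l}\otimes x_lx_k+x_kx_l\otimes e_{p_l})+\delta_{k,l+1}\,e_{q_l}\otimes e_{p_l},&k-l\text{ odd}.\end{cases}
\]
This is the bracket of \cite[Theorem 3.4]{FF1}.

\begin{cor}[Conjecture 5.15 of \cite{FF1}]\label{cor:euler}
For every $n\ge1$, the algebra $\Bc(\Gamma_n)$ is quasi-bisymplectic for $\Phi=(a_1,\dots,b_n)+(b_n,\dots,a_1)^{-1}$ and
\[
\omega_n=\tfrac12\tr\Big((b_n,\dots,a_1)^{-1}\Dtwo(b_n,\dots,a_1)-(a_1,\dots,b_n)^{-1}\Dtwo(a_1,\dots,b_n)\Big).
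\]
The above bracket is non-degenerate and compatible with $\omega_n$.
\end{cor}

\begin{proof}
By induction, \eqref{eq:euler} gives $e_2M_\beta e_2=(a_1,\dots,b_n)$ and $e_2M_\beta e_1=(a_1,\dots,a_n)$. Likewise $e_1M_\beta^{-1}e_1=(b_n,\dots,a_1)$; the signs in $S_k^{-1}=1-x_k$ cancel because all monomials have even length. The first pivot is $\Phi_2=e_2M_\beta e_2$. Once it is inverted, the second pivot $\Phi_1$ is invertible because $M_\beta$ is, and $\Phi_1^{-1}=e_1M_\beta^{-1}e_1$. Hence $\Bc(\beta)=\Bc(\Gamma_n)$, with the stated $\Phi$. Finally, \eqref{eq:kappa} gives $\omega=\kappa(\Phi_1^{-1})-\kappa(\Phi_2)=\omega_n$.
\end{proof}

For $m=2n-1$ the first pivot is $(a_1,b_1,\dots,a_n)$. So the odd continuants are components of twisted moment maps.

\subsection{Coloured quivers}
We recall the definitions from \cite{B15,FF2}. A \emph{coloured quiver} $\Upsilon$ on $I$ is given by complete multipartite graphs on subsets $I_c\subset I$, one for each colour $c$. Each $I_c$ carries a total order in which the parts are intervals, and the colours at each vertex are ordered. Put $1_c=\sum_{s\in I_c}e_s$.

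The \emph{Boalch algebra} $\Bc(\Upsilon)$ has the following generators for each colour $c$: an arrow $v_{c,st}\colon t\to s$ for $s,t\in I_c$ in different parts, an arrow $w_{c,st}\colon t\to s$ for all distinct $s,t\in I_c$, and an invertible loop $\gamma_{c,s}$ at each $s\in I_c$. Put
\[
v_{c+}=1_c+\sum_{s<t}v_{c,st},\qquad v_{c-}=1_c+\sum_{s>t}v_{c,st},\qquad\gamma_c=\sum_s\gamma_{c,s},
\]
and define $w_{c\pm}$ in the same way as $v_{c\pm}$. The relations are
\[
v_{c-}v_{c+}=w_{c+}\gamma_cw_{c-}.
\]
Let $\Phi_s$ be the ordered product of the $\gamma_{c,s}$ over the colours at $s$. For $q\in B^\times$, the \emph{fission algebra} is $\mathcal F^q(\Upsilon)=\Bc(\Upsilon)/(\Phi-q)$.

\begin{lem}\label{lem:sort}
Given total orders $<$ and $<'$, there is a positive braid word from $<$ to $<'$ which has one arrow $x_{pq}\colon q\to p$ for each pair with $p<q$ and $q<'p$, and whose matrix is $1+\sum x_{pq}$.
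\end{lem}

\begin{proof}
Treat the elements $p$ in decreasing order for $<$. When $p$ is reached, it is followed by the elements $q>p$, already arranged according to $<'$. Move $p$ past those with $q<'p$. If $x_{pq}$ occurs before $x_{p'q'}$, then $p'\le p<q$, so $x_{pq}x_{p'q'}=0$.
\end{proof}

\begin{cor}[The conjecture of \cite{FF2}]\label{cor:coloured}
For every coloured quiver $\Upsilon$, the algebra $\Bc(\Upsilon)$ is a non-degenerate Hamiltonian double quasi-Poisson algebra with moment map $\Phi$. The compatible quasi-bisymplectic form is $-\frac12\tr(\Phi^{-1}\Dtwo\Phi)$. Each fission algebra $\mathcal F^q(\Upsilon)$ carries an $H_0$-Poisson structure in the sense of \cite{CB}. Over $\CC$, this induces Boalch's Poisson structure on the coloured multiplicative quiver varieties.
\end{cor}

\begin{proof}
Suppose first that there is one colour and $I_c=I$. Let $<_0$ be the opposite of the given order. Let $<'$ be obtained from $<_0$ by reversing the order of the parts and keeping the order inside each part. Apply Lemma \ref{lem:sort} from $<_0$ to $<'$, and then from $<'$ to $<_0$. We obtain a pure word $\beta$ whose arrows are the $v_{st}$ and for which $M_\beta=v_-v_+$. Hence $\Bc(\Upsilon)=\Bc(\beta)$ with $(\bar u,\Phi,u)=(w_+,\gamma,w_-)$, and Theorem \ref{thm:main} applies.

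In general, extend the algebra of each colour $c$ by isolated vertices $s\notin I_c$, with $\gamma_{c,s}=e_s$. Then $\Bc(\Upsilon)$ is the free product of these algebras over $B$, and Lemma \ref{lem:fusion} applies. By \eqref{eq:kappa}, the fused form is again $-\kappa(\Phi)$. By \cite[Proposition 5.1.5]{VdB1}, the quotient of any Hamiltonian double quasi-Poisson algebra by $\Phi-q$ inherits an $H_0$-Poisson structure.

It remains to compare the $2$-forms (Remark \ref{rem:rep}). Boalch also treats several colours by fusion, so we may take one colour. His space \cite[\S5]{B15} is the reduction at the identity of a gluing of fission spaces. It is the variety of solutions of
\[
h\,y_-y_+\,z_-z_+\,v_-v_+=1,
\]
where $h$ is diagonal, $y_\pm$ are unipotent triangular and supported inside the parts, and $z_\pm$ have the same shape as $v_\pm$. By \eqref{eq:fission}, its form is $-(h|y_-|y_+|z_-|z_+|v_-|v_+)$, and its moment map is $h^{-1}$. Write $y_+z_-=z_-'y_+$ and put $\gamma=h^{-1}$, $w_+^{-1}=y_+z_+$ and $w_-^{-1}=hy_-z_-'h^{-1}$. Each of these rewritings takes place in a group of block triangular matrices, with one factor in its unipotent radical. So the form is unchanged, by Lemma \ref{lem:product}(i) and the block version of \eqref{eq:vanish}. It equals
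\[
-(w_-^{-1}|\gamma^{-1}|w_+^{-1}|v_-|v_+)=(w_+|\gamma|w_-)-(v_-|v_+).
\]
For the same reason $(v_-|v_+)=(S_1|\cdots|S_m)$, so this is \eqref{eq:omega}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Preparation for the proof}
The following lemma moves a triangular element across a unipotent factor. We state it for arbitrary pairs of orders, for use in Section \ref{sec:wild}.

\begin{lem}\label{lem:cross}
Let $<$ and $<'$ be total orders on the same set, let $\sfr=\nf\cap\bar\nf'$, and let $S\in1+\sfr$ have entries in $A$. Suppose that $\xi,\xi'\in\hA$ satisfy one of the following conditions:
\begin{enumerate}
\item[(f)] $\xi\in\pf$, and $\xi'$ is the $\pf'$-component of $S^{-1}\xi S$;
\item[(b)] $\xi'\in\bar\pf'$, and $\xi$ is the $\bar\pf$-component of $S\xi'S^{-1}$.
\end{enumerate}
Then $\xi S-S\xi'\in\sfr$, $\xi^\circ=\xi'^\circ$ and $\langle S;\xi,\xi'\rangle=0$. If the given element is diagonal, then $\xi=\xi'$.
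\end{lem}

\begin{proof}
The space $\sfr$ is closed under multiplication, and $\pf=(\pf\cap\pf')\oplus\sfr$. In case (f), we therefore have $S^{-1}\xi S=\xi'+y$ with $\xi'\in\pf\cap\pf'$ and $y\in\sfr$. So $\xi S-S\xi'=Sy\in\sfr$. Conjugation by $S$ preserves the diagonal part on $\pf$, and $\langle S;\xi,\xi'\rangle=0$ by \eqref{eq:vanish}. If $\xi$ is diagonal, then $S^{-1}\xi S\in\xi+\sfr$. Case (b) is the same, using $\bar\pf'=(\bar\pf'\cap\bar\pf)\oplus\sfr$.
\end{proof}

\subsection{The two-form}
Define $\omega$ by the first expression in \eqref{eq:omega}. We have $\kappa(S_k)=0$, and also $\kappa(u)=\kappa(\bar u)=0$ since these are traces of strictly triangular elements. Applying \eqref{eq:kappa} to both factorisations of $M_\beta$ gives $\omega=-\kappa(\Phi)$, which is the second expression. Lemma \ref{lem:product}(ii) and \eqref{eq:vanish} give $d\omega=\chi(\Phi)$, which is (B1). Lemma \ref{lem:product}(iii), with all $\xi_k$ equal to a diagonal element $\zeta$, gives \eqref{eq:B2}.

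\subsection{The Hamiltonians of the arrows}
Fix $l$. Put $\nu=e_{q_l}\eta_1e_{p_l}$ and $\rho=[\eta_1,x_l]^\circ=[\nu,x_l]$, and set
\[
\xi_{l-1}=\nu-\tfrac12\rho\in\bar\pf_{l-1},\qquad\xi_l=\nu+\tfrac12\rho\in\pf_l.
\]
Since $x_l^2=0$, we have $\rho x_l+x_l\rho=0$ and $dS_l\,S_l^{-1}=S_l^{-1}dS_l=dx_l$. Hence
\begin{equation}\label{eq:source}
\xi_{l-1}S_l-S_l\xi_l=0,\qquad\langle S_l;\xi_{l-1},\xi_l\rangle=\tr(\eta_1\,dx_l).
\end{equation}
Define $\xi_{l+1},\dots,\xi_m$ successively by rule (f) of Lemma \ref{lem:cross}, and $\xi_{l-2},\dots,\xi_0$ by rule (b). Then $\xi_0\in\bar\pf_0$ and $\xi_m\in\pf_m$, with $\xi_0^\circ=-\frac12\rho$ and $\xi_m^\circ=\frac12\rho$. Put
\begin{gather*}
X(S_k)=\xi_{k-1}S_k-S_k\xi_k,\\
X(\bar u)=\xi_0\bar u-\bar u\xi_0^\circ,\qquad X(\Phi)=\xi_0^\circ\Phi-\Phi\xi_m^\circ,\qquad X(u)=\xi_m^\circ u-u\xi_m.
\end{gather*}
These values have the same shape as the generators. Namely, $X(S_k)\in e_{p_k}\hA e_{q_k}$ by Lemma \ref{lem:cross}, $X(\bar u)\in\bar\nf_0$, $X(u)\in\nf_m$, and $X(\Phi)e_s=e_{\sigma(s)}X(\Phi)$. Both sides of the relation $M_\beta=\bar u\Phi u$ are sent to $\xi_0M_\beta-M_\beta\xi_m$. So $X$ is a vector field on $\Bc(\beta)$, and it is linear in $\eta_1$.

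Condition (H2) holds by construction. Apply Lemma \ref{lem:product}(iii) to both terms of $\omega$. The terms in $M_\beta$ cancel, and those in $u$ and $\bar u$ vanish by \eqref{eq:vanish}. By Lemma \ref{lem:cross} and \eqref{eq:source}, we are left with
\[
i_X\omega=\sum_k\langle S_k;\xi_{k-1},\xi_k\rangle-\langle\Phi;\xi_0^\circ,\xi_m^\circ\rangle=\tr(\eta_1\,dx_l)-\langle\Phi;-\tfrac12\rho,\tfrac12\rho\rangle.
\]
This is (H1), so every arrow has a Hamiltonian. The algebra $\Bc(\beta)$ is generated from the arrows by algebra operations and inversions. Proposition \ref{prop:criterion} therefore provides a compatible triple.

\subsection{The closed formula}
By \eqref{eq:source}, $\lr{x_l,x_l}=0$. For $k\ge l$, write $\xi_k=\nu_k+\frac12\rho$ with $\nu_k\in\nf_k$, so that $\nu_l=\nu$. Let $k>l$. The entries of $\nu_{k-1}$ at $(p_k,p_k)$, $(q_k,q_k)$ and $(q_k,p_k)$ vanish. So $S_k^{-1}\nu_{k-1}S_k=\nu_{k-1}+[\nu_{k-1},x_k]$, and the $(p_k,q_k)$-entry of this element is that of $\nu_{k-1}$. Consequently,
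\[
\nu_k=\nu_{k-1}-e_{p_k}\nu_{k-1}e_{q_k}+[\nu_{k-1},x_k],\qquad X(x_k)=\tfrac12[\rho,x_k]+e_{p_k}\nu_{k-1}e_{q_k}.
\]
Replacing $\eta_1$ by $\otimes$ gives \eqref{eq:bracket}. This proves (ii).

For (i), note that appending crossings to $\beta$ does not change the brackets of $x_1,\dots,x_m$. So we may assume that $\beta$ is pure. Then $M_\beta$ is congruent to $1$ modulo arrows, so it has a Gauss decomposition in the completed path algebra. The inclusion of $\kk Q_\beta$ in its completion therefore factors through $\Bc(\beta)$. Hence $\kk Q_\beta\to\Bc(\beta)$ is injective, and (P1) holds in $\kk Q_\beta$.

For (iii), consider a braid move on three consecutive strands $p,q,r$. We have
\[
(1+x_{pq})(1+x_{pr})(1+x_{qr})=(1+x_{qr})(1+x_{pr}+x_{pq}x_{qr})(1+x_{pq}),
\]
and $x_{pr}\mapsto x_{pr}+x_{pq}x_{qr}$ is an invertible change of generators. The factors of two consecutive crossings on disjoint pairs of strands commute. In both cases $M_\beta$ and $\Phi$ are unchanged. So is $\omega$, by Lemma \ref{lem:product}(i) and \eqref{eq:vanish}. By Proposition \ref{prop:criterion}(ii), $\omega$ and $\Phi$ determine the bracket. \qed

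\section{Wild character varieties}\label{sec:wild}

\subsection{The result}
A \emph{Stokes circle} on a non-empty finite set $J$ is a sequence of total orders $<_0,\dots,<_m$ on $J$ with $m\ge1$. Consecutive orders are now arbitrary. Let $\sigma\colon(J,<_m)\to(J,<_0)$ be the order-preserving bijection. Extend the sequence to all $k\in\mathbb Z$ by declaring that $s<_{k+m}t$ if and only if $\sigma(s)<_k\sigma(t)$. Put
\[
R_k=\{(p,q)\mid p<_{k-1}q,\ q<_kp\}.
\]

\begin{defn}
A \emph{chain} is a sequence of pairs $s_k<_kt_k$, indexed by an interval of $\mathbb Z$, such that any two consecutive terms satisfy
\[
\big(s_k=s_{k-1}\text{ or }(s_k,s_{k-1})\in R_k\big)\quad\text{and}\quad\big(t_k=t_{k-1}\text{ or }(t_{k-1},t_k)\in R_k\big).
\]
The circle is \emph{bounded} if the lengths of its chains are bounded. It is \emph{tame} if $|J|=1$, in which case there are no chains.
\end{defn}

A \emph{Stokes surface} $\Sigma$ consists of a genus $\mathsf g\ge0$ and of Stokes circles on disjoint sets $I_1,\dots,I_{\mathsf b}$, with $\mathsf b\ge1$. Put $I=\bigsqcup_jI_j$ and $1_j=\sum_{s\in I_j}e_s$, and let $\sigma$ be the resulting permutation of $I$. The $B$-algebra $A=\Ac(\Sigma)$ is generated by the entries of the following elements and of their inverses:
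\begin{itemize}
\item $S_{j,k}\in1_j+\bigoplus_{(p,q)\in R_{j,k}}e_pAe_q$, for $1\le k\le m_j$;
\item invertible $h_j\in1_jA1_j$ with $e_sh_j=h_je_{\sigma(s)}$ for all $s$;
\item invertible $a_i,b_i\in1_1A1_1$ for $1\le i\le\mathsf g$, and invertible $C_j\in1_jA1_1$ for $j\ge2$.
\end{itemize}
With $\partial_j=h_jS_{j,1}\cdots S_{j,m_j}$, the only further relation is
\begin{equation}\label{eq:relation}
\prod_{i=1}^{\mathsf g}a_ib_ia_i^{-1}b_i^{-1}\cdot\partial_1\cdot\prod_{j=2}^{\mathsf b}C_j^{-1}\partial_jC_j=1_1.
\end{equation}
Write the left side letter by letter as $g_1\cdots g_r$, and put
\[
\omega=-(g_1|\cdots|g_r),\qquad\Phi=\sum_jh_j^{-1}.
\]
The element $\Phi$ is $\sigma$-twisted.

\begin{thm}\label{thm:surface}
Let $\Sigma$ be a Stokes surface.
\begin{enumerate}
\item[(i)] If all its circles are bounded, then there is a unique double bracket on $\Ac(\Sigma)$ that forms a compatible triple with $\omega$ and $\Phi$.
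\item[(ii)] Conversely, if $\Sigma$ has a tame circle and $\omega$ satisfies \textup{(B3)}, then all its circles are bounded.
\end{enumerate}
\end{thm}

\subsection{Proof of Theorem \ref{thm:surface}}
Lemma \ref{lem:product}(ii) gives $d\omega=-\sum_k\chi(g_k)$. The Stokes letters $S_{j,k}$ contribute nothing, by \eqref{eq:vanish}. The letters $a_i^{\pm1},b_i^{\pm1},C_j^{\pm1}$, which we call \emph{paired}, cancel in pairs. The letters $h_j$ give $\chi(\Phi)$. This proves (B1). The same cancellations in Lemma \ref{lem:product}(iii) prove \eqref{eq:B2}. For part (i), Proposition \ref{prop:criterion} leaves us to find a Hamiltonian of each letter.

\textbf{Step 1: corners.} View the word as a polygon whose corner $k\in\mathbb Z/r$ lies between $g_k$ and $g_{k+1}$. Define the \emph{successor} of the corner $k-1$ as follows. It is $k$ if $g_k$ is not paired. It is $k'$ if $g_k$ is paired and $g_{k'}$ is its inverse letter.

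The successor map has one cycle for each circle. For $j\ge2$, the cycle consists of the corners adjacent to the letters of $\partial_j$. All the other corners form the cycle of the first circle. To see this, note that the five corners of $a_ib_ia_i^{-1}b_i^{-1}$ are visited in the order $0,3,2,1,4$, and that the corner before $C_j^{-1}$ is sent to the corner after $C_j$.

On the $j$-th cycle, we attach the order $<_0$ to the corner after $h_j$, the order $<_k$ to the corner after $S_{j,k}$, and the order $<_{m_j}$ to all the other corners.

\textbf{Step 2: labellings.} A \emph{labelling} assigns to each letter $g_k$ a left label $\xi_k^-$ and a right label $\xi_k^+$. A label lies in $1_j\hA1_j$ when the adjacent corner is on the $j$-th cycle. The \emph{variation} of $g_k$ is $v_k=\xi_k^-g_k-g_k\xi_k^+$. We require the variations to have the shape of the generators:
\begin{itemize}
\item if $g_k=S_{j,l}$, then $v_k$ is supported on $R_{j,l}$;
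\item if $g_k=h_j$, then $e_sv_k=v_ke_{\sigma(s)}$ for all $s$;
\item if $g_k$ and $g_{k'}$ are paired with each other, then $v_{k'}=-g_k^{-1}v_kg_k^{-1}$.
\end{itemize}
Labellings form a vector space. The \emph{weight} of a labelling is $\sum_k\langle g_k;\xi_k^-,\xi_k^+\rangle$, and its \emph{defect} at the corner $k$ is $\xi_{k+1}^--\xi_k^+$.

If all defects vanish, then $X(g_k)=v_k$ preserves \eqref{eq:relation} and so defines a vector field. By Lemma \ref{lem:product}(iii), $i_X\omega$ is then the weight.

\textbf{Step 3: passages.} A \emph{passage} from the corner $k-1$ to its successor is a labelling with only two labels: $\xi_k^-=\xi$, and a right label $\xi'$ adjacent to the successor. Its defects are $\xi$ at $k-1$ and $-\xi'$ at the successor. In a \emph{forward} passage we are given $\xi\in\pf$, and in a \emph{backward} passage we are given $\xi'\in\bar\pf$, each for the order at its corner. The other label is defined as follows.
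\begin{itemize}
\item If $g_k$ is a Stokes letter, use rule (f) or (b) of Lemma \ref{lem:cross}. The weight is zero.
\item If $g_k$ is paired, put $\xi=\xi'$. The variations are $\xi g_k$ and $-g_k^{-1}\xi$, and the weight is zero.
\item If $g_k=h=h_j$, put $\xi'=h^{-1}(\xi-\xi^\circ)h$ in the forward case. The variation is $\xi^\circ h$. The weight is $\langle h;\xi^\circ,0\rangle$, because $dh\,h^{-1}$ and $h^{-1}dh$ are diagonal. In the backward case put $\xi=h(\xi'-\xi'^\circ)h^{-1}$. The variation is $-h\xi'^\circ$ and the weight is $\langle h;0,\xi'^\circ\rangle$.
\end{itemize}
In every case the new label lies again in $\pf$, respectively $\bar\pf$, for the order at its corner. For $h$ this holds because $h^{-1}\nf_{m_j}h=\nf_0$.

\textbf{Step 4: cancelling a defect.} Start at a corner $c$ of the $j$-th cycle with $\xi\in\pf$, and perform successive forward passages. The diagonal part of $\xi$ travels unchanged until it first meets $h_j$, where it is removed.

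Now consider the off-diagonal part. Passing $h_j$ renames its entries by $\sigma$, which matches the periodic extension of the orders. At a Stokes letter $S=S_{j,k}$, both $S$ and $S^{-1}$ are supported on the diagonal and on $R_{j,k}$. So an entry at $(s_{k-1},t_{k-1})$ contributes to an entry at $(s_k,t_k)$ only if these pairs are consecutive terms of a chain. As the circle is bounded, the labels vanish after finitely many passages. The sum $F_c(\xi)$ of these passages is a labelling whose only defect is $\xi$, at $c$.

Backward passages follow chains in the reverse direction, with each pair transposed. So for $\xi\in\bar\pf$ they sum to a labelling $G_c(\xi)$ whose only defect is $-\xi$, at $c$.

Decompose an arbitrary $\nu\in1_j\hA1_j$ as $\nu_++\nu^\circ+\nu_-$ with $\nu_+\in\nf$ and $\nu_-\in\bar\nf$, and put
\[
L_c(\nu)=F_c(\nu_++\tfrac12\nu^\circ)-G_c(\nu_-+\tfrac12\nu^\circ).
\]
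Its only defect is $\nu$, at $c$. It varies $h_j$ by $\frac12(\nu^\circ h_j+h_j\nu^\circ)$, it does not vary the other $h_i$, and its weight is $\langle h_j;\frac12\nu^\circ,-\frac12\nu^\circ\rangle$.

\textbf{Step 5: the Hamiltonians.} Let $g=g_k\in\epsilon A\epsilon'$ be any letter, and put $\eta=\epsilon'\eta_1\epsilon$. Let $L$ be the labelling whose only labels are $\xi_k^-=g\eta$ and $\xi_k^+=\eta g$. Its variations vanish and its weight is $\tr(\eta_1\,dg)$. Its defects are $g\eta$ at $k-1$ and $-\eta g$ at $k$. Hence
\[
L+L_{k-1}(-g\eta)+L_k(\eta g)
\]
has no defects, and it defines a vector field $X$ that is linear in $\eta_1$. Put $\rho=(\eta g-g\eta)^\circ=[\eta_1,g]^\circ$. By Step 4,
\[
X(\Phi^{-1})=\tfrac12(\rho\Phi^{-1}+\Phi^{-1}\rho),\qquad i_X\omega=\tr(\eta_1\,dg)+\langle\Phi^{-1};\tfrac12\rho,-\tfrac12\rho\rangle.
\]
These equations are (H2) and (H1). This proves (i).

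\textbf{Step 6: necessity.} Suppose that the $j$-th circle is unbounded and that the $j_0$-th circle is tame. We work over $\bar\kk$, and choose $N$ divisible by every $|I_i|$. We define representations $V$ and $V'$ with dimension $N/|I_i|$ at each vertex of $I_i$.

On $V$, let all permitted entries of $S_{j,k}^{-1}$ and of $h_j$ be identity matrices. On $V'$, let all permitted entries of $S_{j,k}$ be identity matrices, and let those of $h_j$ be $t$ times the identity, for some $t\neq0$. Choose the other generators arbitrarily, except for $h_{j_0}$, which is obtained by solving \eqref{eq:relation}. This is possible since the tame circle imposes no shape on $h_{j_0}$.

At the point $V\oplus V'$ of the representation space, consider labels in $\Hom(V',V)$ that lie in $\nf$ and have scalar entries. One full turn of forward passages around the $j$-th cycle acts on them by $t\mathsf M$, where $\mathsf M$ is the non-negative integer matrix that counts chains over one period. The circle is unbounded, so $\mathsf M$ is not nilpotent. Choose $t$ so that $t\mathsf M$ has a non-zero fixed vector.

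The corresponding passages add up to a labelling without defects. It gives a tangent vector $X$ with $X(\Phi)=0$ and $i_X\omega=0$. If $X$ were zero, the labels at all corners would be conjugate to one another. They vanish on the $j_0$-th cycle but not on the $j$-th, so $X\ne0$. On the other hand, (B3) implies that the cotangent space is spanned by the matrix entries of $d\Phi$ and by contractions of $\omega$. All of these annihilate $X$, a contradiction. \qed

\subsection{Irregular classes}
Following \cite{BY}, an irregular class for $\GL_n(\CC)$ at $z=0$ is a finite set $\{q_s\}_{s\in J}$ of distinct polynomials in a root of $z^{-1}$, without constant terms. The set is stable under monodromy, and it comes with monodromy-invariant multiplicities $d_s$ of sum $n$. We regard the $q_s$ as functions on the universal cover of the punctured disc, with $\theta=\arg z\in\mathbb R$.

For $s\ne t$, let $c_{st}z^{-\ell_{st}}$ be the leading term of $q_s-q_t$, and call $\ell_{st}>0$ the \emph{level} of the pair. A direction $\theta$ is \emph{singular} for $(s,t)$ if $c_{st}e^{-\ii\ell_{st}\theta}$ is real and negative. The Stokes group of $\theta$ consists of the unipotent block matrices supported on these pairs. If $\theta$ is singular for no pair, put
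\[
s<_\theta t\iff\im\big(c_{st}e^{-\ii\ell_{st}\theta}\big)>0.
\]
This says that $\im q_s>\im q_t$ along the ray near $0$, so it is a total order.

As $\theta$ decreases through a singular direction, the pairs that pass from $s<t$ to $t<s$ are exactly those for which that direction is singular. Letting $\theta$ decrease by $2\pi$, we obtain a Stokes circle. Its sets $R_k$ are the supports of the Stokes groups, and its permutation $\sigma$ is given by the monodromy of the $q_s$. If $|J|=1$, we take the tame circle with $m=1$.

\begin{lem}\label{lem:bounded}
The Stokes circle of an irregular class is bounded.
\end{lem}

\begin{proof}
Consider one step of a chain, at the singular direction $\theta_k$, and write
\[
q_{s_k}-q_{t_k}=(q_{s_k}-q_{s_{k-1}})+(q_{s_{k-1}}-q_{t_{k-1}})+(q_{t_{k-1}}-q_{t_k}).
\]
On a ray just before $\theta_k$, the leading term of each non-zero summand has positive imaginary part. So leading terms cannot cancel, and the level does not decrease along a chain. If it keeps the value $\ell$ at this step, then the leading coefficient changes by a number $c$ with $ce^{-\ii\ell\theta_k}\in\mathbb R_{\le0}$.

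Suppose that the level equals $\ell$ while $\theta$ decreases from $\theta_*$ to $\theta_*-\pi/\ell$, both directions being non-singular. At the start, $\im(c_{st}e^{-\ii\ell\theta_*})>0$. Each change adds to this quantity the number
\[
\im\big(-|c|e^{\ii\ell(\theta_k-\theta_*)}\big)\ge0,
\]
so it is still positive at the end. But the condition $s<t$ in the direction $\theta_*-\pi/\ell$ says that it is negative. Hence a chain keeps a given level only over a bounded angle. There are finitely many levels, so the chains have bounded length.
\end{proof}

\begin{cor}\label{cor:wild}
Consider a compact Riemann surface with finitely many marked points, at least one, each carrying an irregular class for $\GL_n(\CC)$. Let $\Sigma$ be the associated Stokes surface. Then $\Ac(\Sigma)$ carries a compatible triple. Its representation space of dimension vector $(d_s)$ is the space of framed Stokes local systems, with the twisted quasi-Hamiltonian structure of \cite{B14,BY}. In particular, the double bracket induces the Poisson structure of the wild character variety.
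\end{cor}

\begin{proof}
The first claim follows from Theorem \ref{thm:surface} and Lemma \ref{lem:bounded}. In \cite{B14,BY}, the space of framed Stokes local systems is the reduction at $1\in\GL_n(\CC)$ of the fusion product of $\mathsf g$ internally fused doubles and one fission space for each marked point. Use the $\GL_n(\CC)$-action to set $C_1=1$. The reduction is then the variety of matrix solutions of \eqref{eq:relation}, and its moment map is $(h_j^{-1})_j$. By \eqref{eq:fission}, the formulas recalled before it, and Lemma \ref{lem:product}(i), its $2$-form is $-(g_1|\cdots|g_r)$. Remark \ref{rem:rep} concludes the proof.
\end{proof}

If all the classes are unramified, then $\sigma=\mathrm{id}$, and $\Ac(\Sigma)$ is a non-degenerate Hamiltonian double quasi-Poisson algebra and a quasi-bisymplectic algebra in Van den Bergh's sense. In the ramified case, Lemma \ref{lem:untwist} gives a Morita equivalent Hamiltonian double quasi-Poisson algebra. In both cases the algebra does not depend on the multiplicities $d_s$, so one bracket serves all ranks.

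\end{document}
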